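\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rhoi}{\rho^{in}}
\newcommand{\phii}{\varphi^{in}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the mean-field limit for hybrid models]{A short proof of the mean-field limit for hybrid models of collective motions with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ cells which interact in pairs and follow the gradient of a diffusing chemical that they secrete. Natalini and Paul proved that this system converges, with an explicit rate, to a Vlasov equation coupled with a diffusion equation. We give a short, self-contained proof of their theorem. Once the chemical is eliminated, a single contraction inequality on paths yields well-posedness and reduces the convergence to a variance computation. No intermediate dynamics, compactness argument or outside estimate on empirical measures is needed. The squared errors are $O(N^{-1})$ for the one-particle marginal and $O(N^{-2/(d+2)})$ for the chemical gradient, which improves the original rates in every dimension $d$. The monokinetic Euler limit follows.
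\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many models of flocks and of cell colonies give each individual a position and a velocity, and let it adapt its velocity to those of the others. The alignment model of Cucker and Smale \cite{CS} is the standard example. Cells also communicate by releasing a substance and moving up its gradient. This leads to \emph{hybrid} models, where ordinary differential equations for the cells are coupled with a parabolic equation for the substance. Such a model was built in \cite{DNP} for the lateral line of the zebrafish, and a reduced version was analysed in \cite{DMMNV}.

The mean-field limit for a class of these models was obtained by Natalini and Paul \cite[Theorem 2.1]{NP}. The purpose of this paper is to prove their theorem by a short and elementary argument.

The particle system, for $z_i=(x_i,v_i)\in\bR^{2d}$, $i=1,\dots,N$, is
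\[
(P)\quad\left\{
\begin{aligned}
&\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_{j=1}^N\gamma(v_i-v_j,x_i-x_j)+\eta\nabla\varphi^t(x_i)+F_{ext}(x_i),\\
&\partial_t\varphi^t=D\Delta\varphi^t-\kappa\varphi^t+\frac1N\sum_{j=1}^N\chi(\cdot-x_j(t)),\\
&(z_1,\dots,z_N)(0)=Z^{in},\qquad \varphi^0=\phii .
\end{aligned}\right.
\]
We write $\Phi^t_N(Z^{in})=(z_1,\dots,z_N)(t)$, and $\varphi^t_{Z^{in}}$ for the corresponding chemical density. The limit system is
\[
(V)\quad\left\{
\begin{aligned}
&\partial_t\rho^t+v\cdot\nabla_x\rho^t+\nabla_v\cdot(\nu(t,x,v)\rho^t)=0,\qquad\rho^0=\rhoi,\\
&\nu(t,x,v)=\int\gamma(v-w,x-y)\,\rho^t(dy,dw)+\eta\nabla\psi^t(x)+F_{ext}(x),\\
&\partial_t\psi^t=D\Delta\psi^t-\kappa\psi^t+\int\chi(\cdot-y)\,\rho^t(dy,dw),\qquad\psi^0=\phii .
\end{aligned}\right.
\]
The force term is printed with the opposite sign in the arXiv version of \cite{NP}; the sign above is the one that matches $(P)$. In both systems the diffusion equation is understood through Duhamel's formula. In $(V)$, $\rho^t$ is a weakly continuous curve of probability measures, with supports bounded on bounded time intervals, and the first equation holds in the sense of distributions.

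Lipschitz constants refer to Euclidean norms. Our assumptions are the following.
\begin{itemize}
\item[(H)] $D,\kappa,\eta\geq0$ and $\chi\in C^1_c(\bR^d)$. The functions $\gamma$, $F_{ext}$, $\nabla\chi$ and $\phii$ are Lipschitz. If $D=0$, then $\nabla\phii$ is Lipschitz too.
\end{itemize}
They are all in force in \cite{NP}, some of them through the constants and function spaces used there. That paper also intends to cover the Cucker--Smale kernels $\gamma(w,y)=-\phi(y)w$, with $\phi$ bounded and Lipschitz. These need not be globally Lipschitz, so we allow as an alternative assumption on $\gamma$ that, for some constant $\gamma_0$,
\begin{itemize}
\item[(CS)] $|\gamma(p)|\leq\gamma_0(1+|p|)$ for all $p$, and $\gamma$ is $\gamma_0(1+r)$-Lipschitz on $\{|p|\leq r\}$ for all $r$.
\end{itemize}

Without chemotaxis, the limit is treated for instance in \cite{HL,NP0,NS}. With chemotaxis the force depends on the past, and the law of the particles solves no closed Liouville equation. The proof in \cite{NP} therefore goes through a third, Liouville--Vlasov, dynamics. It constructs the two kinetic evolutions by time discretization and compactness, proves a Wasserstein stability estimate for each, and invokes the theorem of Fournier and Guillin \cite{FG} on empirical measures. A more direct route would be to adapt Dobrushin's estimate \cite{Dob,Gol}, but its rate would again come from \cite{FG}. So does the rate in Le Meur's recent treatment \cite{LM} of general interactions with memory.

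The work closest to ours in method is that of Budhiraja and Fan \cite{BF}. For a first-order chemotaxis model with noise, they eliminate the chemical and obtain a mean square error $O(1/N)$ on the trajectories by the coupling of McKean and Sznitman \cite{Szn}. We use the same coupling, as do Nguyen and Shvydkoy \cite{NS} for the deterministic Cucker--Smale system. Treating the particles and their limit by the same fixed point argument on paths goes back to Tanaka \cite{Tan}, see also \cite{CDFM}, and the weighted norm is Bielecki's \cite{Bie}. Lemma \ref{lemgrid} is the one-scale version of a classical partition argument \cite{Dud,BLG}. None of these tools is new. Our contribution is to show that, arranged as follows, they give the whole theorem.

\begin{enumerate}
\item After elimination of the chemical, $(P)$ and $(V)$ are fixed point equations for one pair interaction between \emph{paths}. In a suitable norm, it is $\frac14$-Lipschitz in each path.
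\item Independent characteristics of $(V)$ solve $(P)$ up to an average of $N$ orthogonal terms. By the contraction property they are within $O(N^{-1/2})$ of the true particles.
\item The chemical depends only on positions, so its estimate takes place in $\bR^d$ and not in $\bR^{2d}$. There a single grid already beats the required rate. This is what makes \cite{FG} unnecessary.
\end{enumerate}
Besides the theorems of Banach and Gr\"onwall, the proof quotes only the method of characteristics for a linear continuity equation, and only for uniqueness.

\section{The main results}

Let $P_t=e^{-\kappa t}e^{tD\Delta}$, and set
\begin{equation}\label{defell}
\ell(t)=1+\Lip(\gamma)+\Lip(F_{ext})+\eta\Lip(\nabla P_t\phii)+\eta t\Lip(\nabla\chi),
\qquad \Lambda(t)=\int_0^t\ell(s)\,ds .
\end{equation}
The function $\Lambda$ is finite by \eqref{smooth} below. We denote the pushforward by $\#$, the first marginal by $(\cdot)_{N;1}$ and the quadratic Wasserstein distance by $W_2$.

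\begin{Thm}\label{mainthm}
Assume {\rm(H)}. Let $\rhoi$ be a probability on $\bR^{2d}$ whose support is compact, of diameter $R$. Then $(P)$ and $(V)$ have unique global solutions, and for all $N\geq1$ and $t\geq0$,
\begin{align}
W_2\big((\Phi^t_N\#(\rhoi)^{\otimes N})_{N;1},\rho^t\big)^2&\leq\tau(t)\,N^{-1},\label{main1}\\
\int_{\bR^{2dN}}\|\nabla\varphi^t_{Z^{in}}-\nabla\psi^t\|_\infty^2\,(\rhoi)^{\otimes N}(dZ^{in})&\leq\tau_c(t)\,N^{-\frac2{d+2}},\label{main2}
\end{align}
where
\begin{equation}\label{deftau}
\sqrt{\tau(t)}=4R\Lambda(t)e^{4\Lambda(t)},\qquad
\sqrt{\tau_c(t)}=t\Lip(\nabla\chi)\,R\,\big(4\Lambda(t)+6\sqrt d\big)e^{4\Lambda(t)} .
\end{equation}
Moreover, for all $t\geq0$,
\begin{equation}\label{growth}
2\tau(t)\leq e^{e^{Ct}},\qquad 2\tau_c(t)\leq e^{e^{Ct}},
\end{equation}
where $C$ depends only on $\Lip(\gamma)$, $\Lip(\nabla\chi)$, $R$ and the fixed data $d,D,\eta,F_{ext},\phii$.

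Finally, all this remains true if $\gamma$ satisfies {\rm(CS)} instead of being Lipschitz. In the estimates at time $t$, $\Lip(\gamma)$ is then replaced by the constant $\gamma_0(1+r(t))$, with $r(t)$ given by \eqref{defr}. In this case $C$ depends on $\gamma_0$, $\Lip(\chi)$, $\Lip(\nabla\chi)$, the fixed data and $R_0=\max\{|a|:a\in\supp\rhoi\}$.
\end{Thm}

In \cite[Theorem 2.1]{NP} the two estimates are stated with the rate
\[
\varepsilon_d(N)=\begin{cases}N^{-1/2}&d=1,\\ N^{-1/2}\log N&d=2,\\ N^{-1/d}&d>2,\end{cases}
\]
where $N\geq2$ is understood if $d=2$, and with prefactors at most $e^{e^{Ct}}$. The fixed data are left implicit in that statement. Since
\[
N^{-1}\leq N^{-\frac2{d+2}}\leq2\varepsilon_d(N),
\]
Theorem \ref{mainthm} contains that result, with prefactors $2\tau$ and $2\tau_c$.

\begin{Cor}[Euler limit]\label{cormain}
Under the same assumptions on the model, let $\mu,u\in C^1([0,T]\times\bR^d)$, with $u$ bounded and $\mu^0$ a compactly supported probability density. Suppose that
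\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\mu+\nabla\cdot(\mu u)=0,\\
&\partial_t(\mu u)+\nabla\cdot(\mu u\otimes u)=\mu\Big(\int\gamma(u(x)-u(y),x-y)\mu(y)\,dy+\eta\nabla\psi+F_{ext}\Big),\\
&\partial_t\psi=D\Delta\psi-\kappa\psi+\chi*\mu,\qquad\psi^0=\phii .
\end{aligned}\right.
\end{equation}
Then \eqref{main1} and \eqref{main2} hold on $[0,T]$ with $\rho^t=\mu^t(x)\delta(v-u^t(x))$ and $\rhoi=\rho^0$.
\end{Cor}

By Sobolev embedding, this regularity of $\mu$ and $u$ holds in the class $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, $s>\frac d2+1$, used in \cite[Corollary 2.2]{NP}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
In Steps 1 to 3, $\gamma$ is Lipschitz.

\smallskip
Step 1 \textit{[well-posedness, Section \ref{seceu}]}. By Proposition \ref{propeu}, both systems have unique global solutions, and $\rho^t$ is the image of $\rhoi$ under the characteristics of $(V)$.

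\smallskip
Step 2 \textit{[particle density, Section \ref{secptov}]}. Draw $Z^{in}=(a_1,\dots,a_N)$ with law $(\rhoi)^{\otimes N}$. Let $(z_i)$ solve $(P)$, and let $\bar z_i$ be the characteristic of $(V)$ starting from $a_i$. The laws of $z_1(t)$ and $\bar z_1(t)$ are the two measures in \eqref{main1}. So \eqref{main1} follows from the bound $\bE|z_1(t)-\bar z_1(t)|^2\leq\tau(t)/N$ of Proposition \ref{proptraj}.

\smallskip
Step 3 \textit{[chemical density, Section \ref{secptov}]}. Estimate \eqref{main2} is Proposition \ref{propchem}.

\smallskip
Step 4 \textit{[Cucker--Smale kernels, Appendix \ref{appcs}]}. On a bounded time interval, a truncation reduces (CS) to the Lipschitz case.

\smallskip
Step 5 \textit{[growth in time]}. By \eqref{defell}, \eqref{smooth} and \eqref{defr}, in both cases $\Lambda(t)\leq c\sqrt t\,e^{ct}$. Hence $2\tau(t)$ and $2\tau_c(t)$ are at most $c_1t\exp(c_1e^{c_1t})$, where $c$ and $c_1$ depend only on the listed quantities. This bound is at most $1$ on some interval $[0,t_0]$, and its logarithm is always at most $(1+c_1)e^{c_1t}$. So \eqref{growth} holds with $C=c_1+t_0^{-1}\log(1+c_1)$.
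\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
By Proposition \ref{prophydro}, $(\rho^t,\psi^t)$ solves $(V)$ on $[0,T]$. By uniqueness it is the solution appearing in Theorem \ref{mainthm}.
\end{proof}

\section{Technical preliminaries}\label{secprelim}

In Sections \ref{secprelim}, \ref{secptov} and \ref{seceu} we assume (H), with $\gamma$ Lipschitz.

\subsection{Wasserstein distance and sampling}
We write $\|U\|_{L^2}=(\bE|U|^2)^{1/2}$ for a random vector $U$. Of the distance $W_2$ we use only the definition: $W_2(\mu,\mu')$ is the infimum of $\|U-U'\|_{L^2}$ over pairs of random vectors with laws $\mu$ and $\mu'$.

\begin{Lem}\label{lemgrid}
Let $\mu$ be a probability on a subset of $\bR^d$ of diameter at most $\theta$. Let $\mu_N=\frac1N\sum_j\delta_{U_j}$, where $U_1,\dots,U_N$ are independent with law $\mu$. Let $\omega$ be the supremum of $|\int f\,d(\mu_N-\mu)|$ over all $1$-Lipschitz maps $f:\bR^d\to\bR^d$. Then
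\[
\|\omega\|_{L^2}\leq3\sqrt d\,\theta\,N^{-\frac1{d+2}} .
\]
\end{Lem}

\begin{proof}
The set lies in a cube of side $\theta$, which we partition into $m^d$ equal cubes $Q$. Subtracting a constant, we may assume that $f$ vanishes at the centre of the large cube, so that $|f|\leq\sqrt d\,\theta/2$ on it. On each $Q$, $f$ is within $\sqrt d\,\theta/(2m)$ of its value at the centre of $Q$. Hence
\[
\omega\leq\sqrt d\,\theta\Big(\frac1m+\frac12\sum_Q|\mu_N(Q)-\mu(Q)|\Big).
\]
Now $\mu_N(Q)$ has mean $\mu(Q)$ and variance at most $\mu(Q)/N$. By Cauchy--Schwarz, the sum has $L^2$ norm at most $(m^d/N)^{1/2}$. Take $m=\lfloor N^{1/(d+2)}\rfloor$, so that $1/m\leq2N^{-1/(d+2)}$ and $(m^d/N)^{1/2}\leq N^{-1/(d+2)}$.
\end{proof}

\subsection{The diffusion term}
We have $P_tg(x)=e^{-\kappa t}\,\bE g(x+\sqrt{2Dt}\,G)$, where $G$ is a standard Gaussian vector. So $P_t$ commutes with $\nabla$ and increases neither sup norms nor Lipschitz constants. For $D,t>0$, differentiating the Gaussian density gives $\Lip(P_tg)\leq\|g\|_\infty/\sqrt{2Dt}$. Therefore
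\begin{equation}\label{smooth}
\|\nabla P_t\phii\|_\infty\leq\Lip(\phii),\qquad
\Lip(\nabla P_t\phii)\leq\min\Big\{\Lip(\nabla\phii),\frac{\Lip(\phii)}{\sqrt{2Dt}}\Big\},
\end{equation}
and the kernel $h_t=P_t\nabla\chi$ satisfies
\begin{equation}\label{hbound}
\|h_t\|_\infty\leq\Lip(\chi),\qquad\Lip(h_t)\leq\Lip(\nabla\chi).
\end{equation}
Duhamel's formula gives
\begin{equation}\label{duhamel}
\begin{aligned}
\nabla\varphi^t(x)&=\nabla P_t\phii(x)+\int_0^t\frac1N\sum_{j=1}^Nh_{t-s}(x-x_j(s))\,ds,\\
\nabla\psi^t(x)&=\nabla P_t\phii(x)+\int_0^t\!\int h_{t-s}(x-y)\,\rho^s(dy,dw)\,ds .
\end{aligned}
\end{equation}

\subsection{A contraction estimate on paths}
Fix $T>0$. Let $\cC$ be the Banach space of continuous paths $z=(x,v):[0,T]\to\bR^{2d}$ with the norm
\[
|z|_\Lambda=\max_{0\leq t\leq T}e^{-4\Lambda(t)}|z(t)| .
\]
A point $a\in\bR^{2d}$ is identified with a constant path, so that $|a|_\Lambda=|a|$. For $z,z'\in\cC$ put
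\begin{align*}
K_t(z,z')=\Big(v(t),\ \ &\gamma\big(v(t)-v'(t),x(t)-x'(t)\big)+F_{ext}(x(t))\\
&+\eta\nabla P_t\phii(x(t))+\eta\int_0^th_{t-s}\big(x(t)-x'(s)\big)\,ds\Big).
\end{align*}
This is bounded and continuous in $t\in(0,T]$. Define $A(z,z')\in\cC$ by $A(z,z')(t)=\int_0^tK_s(z,z')\,ds$.

\begin{Lem}\label{lemcontr}
For all $z,z',w,w'\in\cC$ and $0<t\leq T$,
\begin{align}
|K_t(z,z')-K_t(w,w')|&\leq\ell(t)e^{4\Lambda(t)}\big(|z-w|_\Lambda+|z'-w'|_\Lambda\big),\label{Klip}\\
|A(z,z')-A(w,w')|_\Lambda&\leq\tfrac14\big(|z-w|_\Lambda+|z'-w'|_\Lambda\big).\label{Alip}
\end{align}
\end{Lem}

\begin{proof}
For $s\leq t$ we have $|z(s)-w(s)|\leq e^{4\Lambda(t)}|z-w|_\Lambda$, and likewise for $z'-w'$. By \eqref{hbound}, the five terms of $K_t$ then contribute the five terms of $\ell(t)$ in \eqref{defell}. This is \eqref{Klip}. Integrating it and using $\int_0^t\ell e^{4\Lambda}\leq\frac14e^{4\Lambda(t)}$ gives \eqref{Alip}.
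\end{proof}

By \eqref{duhamel}, system $(P)$ on $[0,T]$ with $Z^{in}=(a_1,\dots,a_N)$ is equivalent to
\begin{equation}\label{fixP}
z_i=a_i+\frac1N\sum_{j=1}^NA(z_i,z_j),\qquad i=1,\dots,N .
\end{equation}
The analogous equation for a continuous map $Y:S\to\cC$, where $S=\supp\rhoi$, is
\begin{equation}\label{fixV}
Y(a)=a+\int_SA(Y(a),Y(b))\,\rhoi(db),\qquad a\in S .
\end{equation}
We write $Y^t(a)$ for the value of the path $Y(a)$ at time $t$. Section \ref{seceu} shows, using only the present section, that \eqref{fixV} has a unique solution and that $\rho^t=Y^t\#\rhoi$. By \eqref{fixV} and \eqref{Alip}, $|Y(a)-Y(b)|_\Lambda\leq|a-b|+\frac14|Y(a)-Y(b)|_\Lambda$. In particular,
\begin{equation}\label{diam}
|Y(a)-Y(b)|_\Lambda\leq2R\qquad\text{for all }a,b\in S .
\end{equation}

\section{From particles to Vlasov}\label{secptov}

Let $a_1,\dots,a_N$ be independent with law $\rhoi$. Let $(z_i)$ solve \eqref{fixP}, and let $\bar z_i=(\bar x_i,\bar v_i)=Y(a_i)$. The $\bar z_i$ are independent, and $\bar z_i(t)$ has law $\rho^t$. All these paths depend continuously on $(a_1,\dots,a_N)\in S^N$ by Proposition \ref{propeu}, so the norms below are finite.

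\begin{Prop}\label{proptraj}
For every $i$, $\ \bE\max_{t\leq T}|z_i(t)-\bar z_i(t)|^2\leq\tau(T)/N$.
\end{Prop}

\begin{proof}
Put
\[
\xi_{ij}(t)=K_t(\bar z_i,\bar z_j)-\int_SK_t(\bar z_i,Y(b))\,\rhoi(db),\qquad
\xi_i(t)=\frac1N\sum_{j=1}^N\xi_{ij}(t).
\]
By \eqref{Klip} and \eqref{diam}, $|\xi_{ij}(t)|\leq2R\,\ell(t)e^{4\Lambda(t)}$. If $j\neq k$, one of these two indices, say $k$, differs from $i$. Then $\xi_{ij}$ does not depend on $a_k$, while $\xi_{ik}$ has mean zero in $a_k$. So $\bE[\xi_{ij}(t)\cdot\xi_{ik}(t)]=0$, and
\begin{equation}\label{variance}
\|\xi_i(t)\|_{L^2}\leq2R\,\ell(t)e^{4\Lambda(t)}N^{-1/2}.
\end{equation}
Subtracting \eqref{fixV}, taken at $a=a_i$, from \eqref{fixP} gives
\[
z_i-\bar z_i=\frac1N\sum_{j=1}^N\big(A(z_i,z_j)-A(\bar z_i,\bar z_j)\big)+\int_0^{\,\cdot}\xi_i(s)\,ds .
\]
By \eqref{Alip}, and since $\Lambda$ is increasing,
\[
|z_i-\bar z_i|_\Lambda\leq\frac14|z_i-\bar z_i|_\Lambda+\frac1{4N}\sum_{j=1}^N|z_j-\bar z_j|_\Lambda+\int_0^Te^{-4\Lambda(s)}|\xi_i(s)|\,ds .
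\]
Let $\mathcal E=\max_i\big\|\,|z_i-\bar z_i|_\Lambda\big\|_{L^2}$. Minkowski's inequality and \eqref{variance} give
\[
\mathcal E\leq\tfrac12\mathcal E+2R\Lambda(T)N^{-1/2}.
\]
Thus $\mathcal E\leq4R\Lambda(T)N^{-1/2}$, and we conclude by $\max_{t\leq T}|z(t)|\leq e^{4\Lambda(T)}|z|_\Lambda$.
\end{proof}

\begin{Prop}\label{propchem}
$\bE\|\nabla\varphi^T-\nabla\psi^T\|_\infty^2\leq\tau_c(T)\,N^{-2/(d+2)}$.
\end{Prop}

\begin{proof}
Let $\omega_s$ be the random variable of Lemma \ref{lemgrid} for the sample $\bar x_1(s),\dots,\bar x_N(s)$. Subtract the two lines of \eqref{duhamel}, and insert the terms $h_{T-s}(x-\bar x_j(s))$. For every $x$, the map $y\mapsto h_{T-s}(x-y)$ is $\Lip(\nabla\chi)$-Lipschitz, so
\begin{equation}\label{chem}
\|\nabla\varphi^T-\nabla\psi^T\|_\infty\leq\Lip(\nabla\chi)\int_0^T\Big(\frac1N\sum_{j=1}^N|x_j(s)-\bar x_j(s)|+\omega_s\Big)ds .
\end{equation}
By Proposition \ref{proptraj}, the average over $j$ has $L^2$ norm at most $4R\Lambda(T)e^{4\Lambda(T)}N^{-1/2}$. By \eqref{diam}, Lemma \ref{lemgrid} applies with $\theta=2Re^{4\Lambda(T)}$ and gives $\|\omega_s\|_{L^2}\leq6\sqrt d\,Re^{4\Lambda(T)}N^{-1/(d+2)}$. Take $L^2$ norms in \eqref{chem} and use $N^{-1/2}\leq N^{-1/(d+2)}$.
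\end{proof}

\begin{Rmk}
The rate in \eqref{main2} improves to $1/N$ if the constant may also depend on the support of $\chi$. This is not needed for Theorem \ref{mainthm}. Let $p=d+1$, and let $\sigma_s$ be $\frac1N\sum_j\delta_{\bar x_j(s)}$ minus the law of $\bar x_1(s)$. In \eqref{chem} one may replace $\Lip(\nabla\chi)\omega_s$ by $\|\nabla\chi*\sigma_s\|_\infty$, which is at most $C_d\|\nabla\chi*\sigma_s\|_{W^{1,p}}$ by Morrey's inequality. For independent, identically distributed, centred $U_j$, the Marcinkiewicz--Zygmund inequality gives $\bE|\frac1N\sum_jU_j|^p\leq C_pN^{-p/2}\bE|U_1|^p$. Apply it to $g*\sigma_s(x)$, where $g$ is a first or second derivative of $\chi$, and integrate in $x$. This gives $\bE\|g*\sigma_s\|_{L^p}^p\leq2^pC_pN^{-p/2}\|g\|_{L^p}^p$, and hence
\[
\bE\|\nabla\varphi^t-\nabla\psi^t\|_\infty^2\leq\frac{t^2}N\Big(\Lip(\nabla\chi)\sqrt{\tau(t)}+C'_d\|\nabla\chi\|_{W^{1,d+1}}\Big)^2 .
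\]
\end{Rmk}

\section{Hydrodynamic limit}

The Euler limit rests on the usual computation for monokinetic distributions, as in \cite[Section 6]{NP}.

\begin{Prop}\label{prophydro}
In the setting of Corollary \ref{cormain}, $\rho^t=\mu^t(x)\delta(v-u^t(x))$ and $\psi^t$ solve $(V)$ on $[0,T]$.
\end{Prop}

\begin{proof}
The density $\mu$ is transported by the flow of the bounded $C^1$ field $u$. So the $\rho^t$ form a weakly continuous curve of probability measures with uniformly bounded supports. The first two equations of \eqref{euler} give $\mu\,(\partial_tu+u\cdot\nabla u)=\mu\,\nu(t,x,u)$. For $f\in C_c^\infty(\bR^{2d})$, it follows that
\[
\frac d{dt}\int f(x,u^t(x))\mu^t(x)\,dx=\int(\partial_t+u\cdot\nabla)\big[f(x,u^t(x))\big]\mu^t(x)\,dx
=\int(v\cdot\nabla_xf+\nu\cdot\nabla_vf)\,d\rho^t .
\]
This is the first equation of $(V)$. The equations for $\psi$ in \eqref{euler} and $(V)$ coincide.
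\end{proof}

\section{Existence and uniqueness for the particle and Vlasov systems}\label{seceu}

\begin{Prop}\label{propeu}
Equations \eqref{fixP} and \eqref{fixV} have unique solutions, and that of \eqref{fixP} depends continuously on $(a_1,\dots,a_N)$. System $(V)$ has exactly one solution on $[0,T]$, given by $\rho^t=Y^t\#\rhoi$.
\end{Prop}

\begin{proof}
By \eqref{Alip}, the right-hand sides of \eqref{fixP} and \eqref{fixV} are $\frac12$-contractions of $\cC^N$ and of $C(S;\cC)$, each with the maximum norm. Banach's theorem gives unique fixed points, and the first one is a $2$-Lipschitz function of $(a_1,\dots,a_N)$ for the maximum norm.

For any $Y\in C(S;\cC)$, let $\rho^t=Y^t\#\rhoi$, and let $\nu$ be the force that this curve generates in $(V)$. By \eqref{duhamel} and Fubini's theorem, for every $z=(x,v)\in\cC$,
\[
\int_SK_t(z,Y(b))\,\rhoi(db)=B_t(z(t)),\qquad\text{where }B_t(x,v)=(v,\nu(t,x,v)).
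\]
So \eqref{fixV} says exactly that each $Y(a)$ is the integral curve of $B$ starting from $a$. If this holds, differentiating $\int f(Y^t(a))\,\rhoi(da)$ for a test function $f$ shows that $\rho^t$ solves $(V)$.

For uniqueness we use the following case of \cite[Proposition 8.1.8]{AGS}. Let $B$ be a Borel vector field with $\int_0^T(|B_t(0)|+\Lip(B_t))\,dt<\infty$. Then a weakly continuous curve of probability measures with uniformly bounded supports which solves $\partial_t\rho+\operatorname{div}(B\rho)=0$ is the image of $\rho^0$ under the flow of $B$.

Now let $\rho^t$ be any solution of $(V)$. By \eqref{smooth}--\eqref{duhamel}, its field $B$ has $B_t(0)$ bounded and $\Lip(B_t)\leq\ell(t)$. Hence $\rho^t=Y^t\#\rhoi$, where $Y\in C(S;\cC)$ is the flow of $B$. By the previous identity, $Y$ is the solution of \eqref{fixV}.
\end{proof}

By uniqueness, the solutions obtained for different $T$ agree, and so define global solutions of $(P)$ and $(V)$.

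\appendix
\section{Kernels of Cucker--Smale type}\label{appcs}

Assume (CS) and fix $T$. Let $\gamma_r$ be $\gamma$ composed with the nearest point projection onto $\{|p|\leq r\}$. It is globally $\gamma_0(1+r)$-Lipschitz and still satisfies $|\gamma_r(p)|\leq\gamma_0(1+|p|)$. By \eqref{smooth} and \eqref{hbound}, the interaction built from $\gamma_r$ obeys, for every $r$,
\[
|K_t(z,z')|\leq M\big(1+t+|z(t)|+|z'(t)|\big),
\]
where $M=1+\gamma_0+|F_{ext}(0)|+\Lip(F_{ext})+\eta\Lip(\phii)+\eta\Lip(\chi)$.

Take initial points in $\{|a|\leq R_0\}$, and let $q(t)$ be $1+t+2\max_i|z_i(t)|$ for \eqref{fixP}, or $1+t+2\max_{a\in S}|Y^t(a)|$ for \eqref{fixV}. In either case $q(t)\leq1+2R_0+(2M+1)\int_0^tq(s)\,ds$, so Gr\"onwall's lemma gives
\begin{equation}\label{defr}
q(t)\leq r(t):=(1+2R_0)e^{(2M+1)t}.
\end{equation}
Thus, whatever $r$ is, the solutions on $[0,T]$ evaluate the kernel only in the ball of radius $r(T)$. For $r\geq r(T)$, they therefore also solve $(P)$ and $(V)$ with the kernels $\gamma$ and $\gamma_{r(T)}$. Conversely, a solution with kernel $\gamma$ stays in a bounded set on $[0,T]$, so it is a solution with kernel $\gamma_r$ for all large $r$.

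Hence, on $[0,T]$, the systems with kernels $\gamma$ and $\gamma_{r(T)}$ have the same solutions. Steps 1 to 3 of the proof of Theorem \ref{mainthm} apply to the latter, with Lipschitz constant at most $\gamma_0(1+r(T))$. This is the claim of Step 4.

\end{document}
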